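\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\nb}[1]{\|#1\|_\beta}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Counting equilibrium states of singular value potentials]
{An elementary proof of finiteness and full support for equilibrium
states of generalised singular value potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

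\begin{abstract}
We give a short proof of the theorem of Bochi and Morris that a product
of powers of the norms of $k$ invertible locally constant matrix
cocycles over the full shift, of dimensions $d_1,\ldots,d_k$, has at
most $d_1\cdots d_k$ ergodic equilibrium states, and that all of its
equilibrium states are fully supported. Falconer's singular value
function is a potential of this type. The proof uses no algebraic
geometry, no invariant subspaces and no Gibbs measures. Instead, one
observation about linearly dependent tensors shows that if either
conclusion failed then the partition function would grow too quickly.
The bound $d_1\cdots d_k$ is obtained without assuming invertibility.
\end{abstract}

\maketitle

\section{Introduction and context}

Affine contractions $T_jx=A_jx+a_j$ of $\R^d$, where $1\le j\le N$ and
$N\ge2$, determine a \emph{self-affine set}: the nonempty compact set
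which is the union of its own images under these maps. For
well-separated similarities its Hausdorff dimension is given by
Hutchinson's formula \cite{Hu81}. In the affine case Falconer
\cite{Fa88} replaced the powers of the contraction ratios in that formula
by the \emph{singular value function}
\[
\varphi^s(A):=
\begin{cases}
\alpha_1(A)\cdots\alpha_{\lfloor s\rfloor}(A)\,
\alpha_{\lceil s\rceil}(A)^{s-\lfloor s\rfloor}&\text{if }0<s<d,\\
|\det A|^{s/d}&\text{if }s\ge d,
\end{cases}
\]
where $\alpha_1(A)\ge\cdots\ge\alpha_d(A)$ are the singular values. The
exponential growth rate of $\sum\varphi^s(A_{j_n}\cdots A_{j_1})$, summed
over all products of length $n$, is called the \emph{pressure}. For
invertible contractions it decreases strictly with $s$, and its zero is
the \emph{affinity dimension}. The natural candidates for measures of
maximal dimension on the self-affine set come from the shift-invariant
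measures which realise the pressure, the \emph{equilibrium states} of
$\varphi^s$. (Definitions are given in \S\ref{se:two}.) K\"aenm\"aki
\cite{Ka04} proved that ergodic equilibrium states exist, and asked
whether they are finite in number. J.~Bochi and I.\,D.~Morris answered
this question as follows.

\begin{theorem}[\cite{BoMo18}]\label{th:svf}
For $A_1,\ldots,A_N\in GL_d(\R)$ and $s>0$, every equilibrium state of
$\varphi^s$ has full support. There are at most
$\binom d{\lfloor s\rfloor}\binom d{\lceil s\rceil}$ ergodic equilibrium
states if $s<d$ is not an integer, at most $\binom ds$ if $s<d$ is an
integer, and exactly one if $s\ge d$.
\end{theorem}

Before this, the planar case had been settled by Feng and K\"aenm\"aki
\cite{FeKa11} and the three-dimensional case by K\"aenm\"aki and Morris
\cite{KaMo18}. For rational $s$, K\"aenm\"aki and Li \cite{KaLi17} had
obtained a larger bound by means of a tensor power construction from
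\cite{Mo16}. We recall the principal application, together with its
short deduction.

\begin{theorem}[\cite{BoMo18}]\label{th:aff}
Deleting one of $N\ge2$ invertible affine contractions strictly lowers
the affinity dimension.
\end{theorem}

\begin{proof}
Otherwise both systems have pressure zero at the same $s>0$. An
equilibrium state of the smaller system is then an equilibrium state of
the larger one which omits a symbol, contrary to Theorem~\ref{th:svf}.
\end{proof}

The purpose of this article is to give a simpler proof of the main
theorem of \cite{BoMo18}, of which Theorem~\ref{th:svf} is a special
case. The original proof is structural. It reduces to irreducible
representations, passes to the Zariski closure of the semigroup
generated by the matrices, and decomposes each representation under the
identity component of that group. From the pieces it builds auxiliary
potentials, shows them to be quasimultiplicative, and applies a
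uniqueness theorem of Feng \cite{Fe11}. We know of no other proof in the
literature. Morris remarks in \cite[\S2.1]{Mo21} that substantial
progress on such potentials had been made only through algebraic groups,
and that non-invertible matrices are harder to handle.

Our argument takes none of these steps. The obstacle to using linear
algebra is that a product $\prod_i\|u^i\|^{\beta_i}$ of powers of norms
satisfies no triangle inequality. We observe in
Proposition~\ref{pr:key} that it nevertheless respects linear relations
between the tensors $u^1\otimes\cdots\otimes u^k$, and we apply this to
two obvious relations. The Cayley--Hamilton relation allows a power of a
given word to be inserted anywhere in any other word at bounded cost,
and this yields full support. The dependence of any $d_1\cdots d_k+1$
tensors allows some members of any family of that many trajectories to
exchange their futures at controlled cost. If the trajectories were
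typical for distinct equilibrium states then these exchanges would
create entropy, and this yields the bound.

Both counting arguments have antecedents. Splicing typical sequences of
distinct measures in order to gain entropy is the method of Petersen,
Quas and Shin \cite{PeQuSh03} for measures of maximal relative entropy,
developed further in \cite{AlQu13,AlAnYo19}. In \cite{PeQuSh03} the
splicing sites are supplied by the pigeonhole principle, whose r\^ole is
here played by linear dependence. The insertion count is of the kind
familiar from Kesten's pattern theorem \cite{Ke63}, and
Lemma~\ref{le:lift} is a standard construction in the theory of Lyapunov
exponents (compare \cite{FuKi83}). Our contribution is
Proposition~\ref{pr:key} and the way in which it makes these methods
applicable.

\section{Statement of technical results}\label{se:two}

Let $\sigma$ be the shift on $\Sigma_N:=\{1,\ldots,N\}^{\mathbb N}$ and
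let $\mathcal M_\sigma$ be the set of its invariant Borel probability
measures. We write $\Sigma_N^*$ for the set of finite words, including
the empty word, $|\iii|$ for the length of a word, $[\iii]$ for its
cylinder, and $x|_n$ for the first $n$ symbols of $x\in\Sigma_N$. Given
linear maps $A_1,\ldots,A_N$ and a word $\iii=j_1\cdots j_n$ we put
$A_\iii:=A_{j_n}\cdots A_{j_1}$.

A \emph{potential} $\Phi\colon\Sigma_N^*\to[0,\infty)$ is
\emph{submultiplicative} if $\Phi(\iii\jjj)\le\Phi(\iii)\Phi(\jjj)$ for
all words. In that case we put $Z_n:=\sum_{|\iii|=n}\Phi(\iii)$ and
$P(\Phi):=\lim_n\frac1n\log Z_n$. If $x$ has law
$\mu\in\mathcal M_\sigma$, and $H$ denotes Shannon entropy, then the
entropy of $\mu$ and the asymptotic average of $\Phi$ are
\begin{equation}\label{eq:inf}
h(\mu)=\inf_{n\ge1}\frac1nH(x|_n),\qquad
\Lambda(\Phi,\mu)=\inf_{n\ge1}\frac1n\E\log\Phi(x|_n).
\end{equation}
By subadditivity both infima are also limits. Jensen's inequality gives
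\begin{equation}\label{eq:jensen}
H(X)+\E\log f(X)\le\log\sum_{y\in\mathcal X}f(y)
\end{equation}
for every random element $X$ of a finite set $\mathcal X$ and every
$f\colon\mathcal X\to[0,\infty)$, so that
$h(\mu)+\Lambda(\Phi,\mu)\le P(\Phi)$. We call $\mu$ an
\emph{equilibrium state} of $\Phi$ if equality holds. It is known that
equality always holds for some ergodic measure \cite{Ka04,CaFeHu08}, so
the equilibrium states are precisely the maximisers of $h+\Lambda$.

For invertible maps the next statement is the main result of Bochi and
Morris \cite[Theorem~3]{BoMo18}. As far as we know, part (a) is new in
this generality for non-invertible maps.

\begin{theorem}\label{th:main}
For $i=1,\ldots,k$ let $V_i$ be a Euclidean space of dimension
$d_i\ge1$, let $A^{(i)}_1,\ldots,A^{(i)}_N\in\End(V_i)$ and let
$\beta_i>0$. Put
\[
\Phi(\iii):=\prod_{i=1}^k\big\|A^{(i)}_\iii\big\|^{\beta_i},
\qquad D:=\prod_{i=1}^kd_i .
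\]
\begin{enumerate}
\item[(a)] If $P(\Phi)>-\infty$, then $\Phi$ has at most $D$ ergodic
equilibrium states.
\item[(b)] If all of the maps $A_j^{(i)}$ are invertible, then
$P(\Phi)>-\infty$ and every equilibrium state of $\Phi$ is fully
supported.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:svf} assuming
Theorem~\ref{th:main}]
The exterior power $A^{\wedge\ell}$ acts on a space of dimension
$\binom d\ell$ and has norm $\alpha_1(A)\cdots\alpha_\ell(A)$. Thus
$\varphi^s(A)$ equals
$\|A^{\wedge\lfloor s\rfloor}\|^{\lceil s\rceil-s}
\|A^{\wedge\lceil s\rceil}\|^{s-\lfloor s\rfloor}$, $\|A^{\wedge s}\|$
and $\|A^{\wedge d}\|^{s/d}$ in the three respective cases, and
Theorem~\ref{th:main} applies to each.
\end{proof}

In particular the bounds in Theorem~\ref{th:svf} remain true for
non-invertible matrices whenever the pressure is finite.

Bochi and Morris also proved that the ergodic equilibrium states satisfy
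Gibbs inequalities, and improved the bound $D$ in terms of invariant
subspaces \cite[Theorems~4 and~5]{BoMo18}. For completeness we show that
these complements do not require algebraic geometry either. Call a
subspace $U\subseteq V_i$ \emph{periodic} if
$\{A^{(i)}_\iii U\colon\iii\in\Sigma_N^*\}$ is finite. The \emph{length}
of a chain of subspaces is its number of strict inclusions.

\begin{theorem}\label{th:gibbs}
In Theorem~\ref{th:main} let all of the maps be invertible. Let $n_1$ be
the length of a maximal chain of invariant subspaces of $V_1$, and for
$i\ge2$ let $t_i$ be the length of a maximal chain of periodic subspaces
of $V_i$. Then $\Phi$ has at most $n_1t_2\cdots t_k$ ergodic equilibrium
states. Each such measure $\mu$ is the unique equilibrium state of a
positive submultiplicative potential $\Psi\le\Phi$, and for some $C>0$
\begin{equation}\label{eq:gibbs}
C^{-1}\Psi(\iii)\le e^{|\iii|P(\Psi)}\mu([\iii])\le C\Psi(\iii)
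\qquad\text{for all }\iii\in\Sigma_N^*.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{th:main} occupies
\S\S\ref{se:three}--\ref{se:five}. Its only input from ergodic theory,
beyond \eqref{eq:inf} and \eqref{eq:jensen}, is Birkhoff's theorem. The
linear algebra is in \S\ref{se:three}, part (b) is proved in
\S\ref{se:four} and part (a) in \S\ref{se:five}.
Theorem~\ref{th:gibbs} is treated separately in \S\ref{se:six}, and
nothing else depends on it.

Invertible maps satisfy $\Phi(\iii)\ge\varepsilon^{|\iii|}$ for some
$\varepsilon>0$, which gives $P(\Phi)>-\infty$ in (b). Multiplying all
of the maps $A_j^{(1)}$ by one positive constant does not change the
equilibrium states. We therefore assume in \S\ref{se:four} and
\S\ref{se:five} that $P(\Phi)=0$.

\section{A comparison result}\label{se:three}

Let $E=E_1\times\cdots\times E_k$ be a product of finite-dimensional
normed spaces. For $u=(u^1,\ldots,u^k)\in E$ we write
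\[
\nb{u}:=\prod_{i=1}^k\|u^i\|^{\beta_i},\qquad
u^\otimes:=u^1\otimes\cdots\otimes u^k .
\]
By an \emph{operator} on $E$ we mean a tuple $T=(T^1,\ldots,T^k)$ with
$T^i\in\End(E_i)$, acting coordinatewise. For example, each word defines
an operator $A_\iii:=(A_\iii^{(i)})_{i=1}^k$ on
$V:=V_1\times\cdots\times V_k$. If $\Sph\subset V$ is the product of the
unit spheres then $\Phi(\iii)=\max_{u\in\Sph}\nb{A_\iii u}$.

\begin{proposition}\label{pr:key}
Let $u,w_1,\ldots,w_p\in E$ and suppose that $u^\otimes$ lies in the
span of $w_1^\otimes,\ldots,w_p^\otimes$. Then there exists $c>0$ such
that every operator $T$ on $E$ satisfies
\[
\max_{1\le t\le p}\nb{Tw_t}\ge c\,\nb{Tu}.
\]
\end{proposition}

\begin{proof}
There are finitely many pairs $(i,J)$ such that
$J\subseteq\{1,\ldots,p\}$ and $u^i$ lies in the span of
$\{w^i_t\colon t\in J\}$. For each of them fix an expression
$u^i=\sum_{t\in J}a_tw_t^i$, and choose $C>0$ larger than all of the
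resulting sums $\sum_t|a_t|$. Given $T$, we may suppose that
$T^iu^i\ne0$ for every $i$. Let
\[
J_i:=\big\{t\colon\|T^iw_t^i\|\le C^{-1}\|T^iu^i\|\big\}.
\]
Then $u^i$ is not in the span of $\{w_t^i\colon t\in J_i\}$, since
otherwise the triangle inequality would give $\|T^iu^i\|<\|T^iu^i\|$.
Hence some linear functional $f^i$ on $E_i$ vanishes on these vectors
and has $f^i(u^i)=1$. The functional $f^1\otimes\cdots\otimes f^k$ is
nonzero at $u^\otimes$, and is therefore nonzero at some $w_t^\otimes$.
This $t$ belongs to none of the sets $J_i$, so
$\nb{Tw_t}\ge C^{-(\beta_1+\cdots+\beta_k)}\nb{Tu}$.
\end{proof}

\begin{corollary}[Insertion]\label{co:insert}
Let $\kkk$ be a word such that every $A_\kkk^{(i)}$ is invertible. Then
there exists $c>0$ such that for all words $\iii,\jjj$
\[
\max_{1\le t\le D}\Phi(\iii\kkk^t\jjj)\ge c\,\Phi(\iii\jjj).
\]
\end{corollary}

\begin{proof}
The map $B:=\bigotimes_iA^{(i)}_\kkk$ is invertible and acts on a space
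of dimension $D$. By the Cayley--Hamilton theorem the identity lies in
the span of $B,\ldots,B^D$. Apply Proposition~\ref{pr:key} with
$E_i=\End(V_i)$, $u^i=\mathrm{id}$, $w_t^i=(A_\kkk^{(i)})^t$ and
$T^iX=A_\jjj^{(i)}XA_\iii^{(i)}$.
\end{proof}

From now on let $m:=D+1$. We use bold letters for $m$-tuples and call
their entries \emph{rows}. The symmetric group $\mathfrak S_m$ acts on
$m$-tuples by permuting the rows. For $\vv=(v_1,\ldots,v_m)\in V^m$ and
an $m$-tuple $\TT=(T_1,\ldots,T_m)$ of operators on $V$ we put
$\nb{\vv}:=\prod_r\nb{v_r}$ and $\TT\vv:=(T_1v_1,\ldots,T_mv_m)$.

\begin{corollary}[Exchange]\label{co:exchange}
There is a Borel function $g\colon\Sph^m\to(1,m!]$ such that for all
$\vv\in\Sph^m$ and all $\TT$
\[
\sum_{\pi\in\mathfrak S_m}\nb{\TT(\pi\vv)}\ge g(\vv)\,\nb{\TT\vv}.
\]
\end{corollary}

\begin{proof}
Let $g(\vv)$ be the largest number for which the inequality holds for
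all $\TT$. Taking $\TT$ to be the identity shows that $g\le m!$. The
sets $\{g\ge a\}$ are closed, so $g$ is Borel. We must show that
$g(\vv)>1$.

The $m$ nonzero tensors $v_r^\otimes$ lie in a space of dimension $m-1$
and so satisfy a nontrivial linear relation. Let $J$ be the set of
indices whose coefficients are nonzero. For each $r\in J$ the tensor
$v_r^\otimes$ lies in the span of the others with index in $J$. By
Proposition~\ref{pr:key} there is $c\in(0,1]$, depending only on $\vv$,
such that for every $\TT$ we can find a map $\tau\colon J\to J$ without
fixed points which satisfies
\[
\nb{T_rv_{\tau(r)}}\ge c\,\nb{T_rv_r}\qquad\text{for all }r\in J.
\]
This map has a cycle, of length at least two. Replacing $v_r$ by
$v_{\tau(r)}$ along the cycle and leaving the other rows in place
defines a permutation $\pi\ne\mathrm{id}$ with
$\nb{\TT(\pi\vv)}\ge c^m\nb{\TT\vv}$. Adding the term $\pi=\mathrm{id}$
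gives $g(\vv)\ge1+c^m$.
\end{proof}

\section{Full support: proof of Theorem~\ref{th:main}(b)}
\label{se:four}

Suppose that an equilibrium state $\mu$ has $\mu([\kkk])=0$ for a word
$\kkk$ of length $\ell$. Let $\mathcal L_n$ be the set of words of
length $n$ in which $\kkk$ does not occur. By invariance
$x|_n\in\mathcal L_n$ for $\mu$-almost every $x$, so \eqref{eq:inf} and
\eqref{eq:jensen} give
\[
\sum_{\iii\in\mathcal L_n}\Phi(\iii)\ge
e^{n(h(\mu)+\Lambda(\Phi,\mu))}=1 .
\]
Take $c$ from Corollary~\ref{co:insert} and fix an integer $K$ with
$Kc\ge2^{D\ell^2+1}$. Let $q\ge1$ and $n:=Kq$. For each
$\iii\in\mathcal L_n$ and each $q$-element set
$I\subseteq\{1,\ldots,n\}$, apply that corollary $q$ times to insert one
of $\kkk,\ldots,\kkk^D$ after each letter of $\iii$ whose position is in
$I$. This produces a word $\jjj$ of length at most $(K+D\ell)q$ with
$\Phi(\jjj)\ge c^q\Phi(\iii)$.

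Fix a word $\jjj$ obtained in this way. Every occurrence of $\kkk$ in
$\jjj$ covers one of the at most $D\ell q$ inserted letters, so there
are at most $D\ell^2q$ occurrences. For any pair $(\iii,I)$ which
produces $\jjj$, the set of positions of the inserted letters is a union
of such occurrences, and this set determines the pair. Hence at most
$2^{D\ell^2q}$ pairs produce $\jjj$. Since $\binom{Kq}q\ge K^q$, we
obtain
\[
\sum_{p\le(K+D\ell)q}Z_p\ge
2^{-D\ell^2q}\,c^q\binom{Kq}{q}\sum_{\iii\in\mathcal L_n}\Phi(\iii)
\ge2^q .
\]
But the left-hand side is $e^{o(q)}$ as $q\to\infty$, because
$P(\Phi)=0$. This contradiction proves (b).\qed

\section{Finiteness: proof of Theorem~\ref{th:main}(a)}\label{se:five}

The gain $g(\vv)$ in Corollary~\ref{co:exchange} may be arbitrarily
close to $1$, so we shall apply it to vectors whose distribution does
not change with time. Let $\Omega$ be the compact, shift-invariant set
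of sequences $(x_t,u_t)_{t\ge1}$ in $\{1,\ldots,N\}\times\Sph$ such that
\[
A^{(i)}_{x_t}u_t^i=\big\|A^{(i)}_{x_t}u_t^i\big\|\,u^i_{t+1}
\qquad\text{for all $i$ and $t$.}
\]
The function $F:=\log\nb{A_{x_1}u_1}$ is continuous from $\Omega$ to
$[-\infty,\infty)$, and its $n$th Birkhoff sum is
$\log\nb{A_{x|_n}u_1}$.

\begin{lemma}\label{le:lift}
Every $\mu\in\mathcal M_\sigma$ is the projection of a shift-invariant
probability measure $\nu$ on $\Omega$ with
$\int F\,d\nu\ge\Lambda(\Phi,\mu)$.
\end{lemma}

\begin{proof}
Fix $n$ and let $x$ have law $\mu$. Choose $u_1\in\Sph$, as a function
of $x|_n$, so that $\nb{A_{x|_n}u_1}=\Phi(x|_n)$. The equations defining
$\Omega$ then determine $u_2,u_3,\ldots$, provided that we put
$u^i_{t+1}:=u_t^i$ whenever $A^{(i)}_{x_t}u_t^i=0$. Let $\nu_n$ be the
average of the laws of this random sequence and of its first $n-1$
shifts. Then $\nu_n$ projects to $\mu$, and
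$\int F\,d\nu_n=\frac1n\E\log\Phi(x|_n)\ge\Lambda(\Phi,\mu)$. Any weak-*
limit point of $(\nu_n)$ is invariant and projects to $\mu$. It
satisfies the required inequality because $\nu\mapsto\int F\,d\nu$ is
upper semicontinuous.
\end{proof}

A \emph{block} is an $m$-tuple $\bb$ of words of a common length $L$. It
defines an $m$-tuple $A_\bb$ of operators, one for each row. Placing
blocks $\bb_1,\ldots,\bb_n$ side by side gives $m$ words of length $nL$,
and we let $\widehat\Phi(\bb_1,\ldots,\bb_n)$ be the product of the
values of $\Phi$ on these words. The sum of $\widehat\Phi$ over all
sequences of $n$ blocks is $Z_{nL}^m$.

\begin{lemma}\label{le:iterate}
Let $\bb_1,\ldots,\bb_n$ be blocks and let
$\vv_1,\ldots,\vv_{n+1}\in\Sph^m$. Suppose that for every $t\le n$ each
of the $km$ vectors making up $A_{\bb_t}\vv_t$ is a multiple of the
corresponding vector of $\vv_{t+1}$. Then
\[
\sum_{\pi_1,\ldots,\pi_n\in\mathfrak S_m}
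\widehat\Phi(\pi_1\bb_1,\ldots,\pi_n\bb_n)
\ge\prod_{t=1}^ng(\vv_t)\,\nb{A_{\bb_t}\vv_t}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at least $R_1$, where
\[
R_t:=\sum_{\pi_t,\ldots,\pi_n}
\nb{A_{\pi_n\bb_n}\cdots A_{\pi_t\bb_t}\vv_t},\qquad R_{n+1}:=1 .
\]
Permuting rows does not change $\nb{\cdot}$. We may therefore apply
$\pi_t^{-1}$ to the rows in each term, and rename the permutations, to
obtain
\begin{align*}
R_t&=\sum_{\pi_{t+1},\ldots,\pi_n}\ \sum_{\pi}
\nb{A_{\pi_n\bb_n}\cdots A_{\pi_{t+1}\bb_{t+1}}A_{\bb_t}(\pi\vv_t)}\\
&\ge g(\vv_t)\sum_{\pi_{t+1},\ldots,\pi_n}
\nb{A_{\pi_n\bb_n}\cdots A_{\pi_{t+1}\bb_{t+1}}A_{\bb_t}\vv_t}
=g(\vv_t)\,\nb{A_{\bb_t}\vv_t}\,R_{t+1}.
\end{align*}
The inequality is Corollary~\ref{co:exchange}, and the last equality
holds because $\nb{\cdot}$ is homogeneous in each of the $km$ vectors.
The lemma follows by iteration.
\end{proof}

We can now prove (a). Suppose that $\mu_1,\ldots,\mu_m$ are distinct
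ergodic equilibrium states. Lift each of them by Lemma~\ref{le:lift},
and take $m$ independent random elements of $\Omega$ with these laws,
one for each row. For a length $L$ to be chosen shortly, let $\bb_t$ be
the block of letters at times $(t-1)L+1,\ldots,tL$, and let
$\vv_t\in\Sph^m$ consist of the vectors at time $(t-1)L+1$. These
satisfy the hypothesis of Lemma~\ref{le:iterate}. By stationarity the
number
\[
\gamma:=\E\log g(\vv_t)>0
\]
depends neither on $t$ nor on $L$. Choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
\log(1+m!\,\eta)<\gamma+\eta\log\eta .
\end{equation}

For some $p$ the measures $\mu_r$ have pairwise distinct distributions
on words of length $p$. Let $G_r$ be the set of words of length $L$
whose empirical distribution of subwords of length $p$ is strictly
closer to that of $\mu_r$ than to any of the others. These sets are
disjoint. By Birkhoff's theorem we may fix $L$ so large that $\bb_t$
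lies in $G:=G_1\times\cdots\times G_m$ with probability at least
$1-\eta$. Give a block $\bb$ the weight $\theta(\bb):=1$ if $\bb\in G$
and $\theta(\bb):=\eta$ otherwise. At most one permutation of the rows
carries a given block into $G$, so
\[
\sum_{\pi\in\mathfrak S_m}\theta(\pi\bb)\le1+m!\,\eta
\quad\text{for every block }\bb,
\qquad\E\log\theta(\bb_t)\ge\eta\log\eta .
\]

We apply \eqref{eq:jensen} to $X:=(\bb_1,\ldots,\bb_n)$ and the function
\[
f(\bb_1,\ldots,\bb_n):=\theta(\bb_1)\cdots\theta(\bb_n)
\sum_{\pi_1,\ldots,\pi_n}\widehat\Phi(\pi_1\bb_1,\ldots,\pi_n\bb_n).
\]
A change of variables moves the permutations from $\widehat\Phi$ to the
weights, so the sum of $f$ over all sequences of $n$ blocks is at most
$(1+m!\,\eta)^nZ_{nL}^m$. On the other hand, independence and
\eqref{eq:inf} give $H(X)\ge nL\sum_rh(\mu_r)$, while
Lemmas~\ref{le:iterate} and~\ref{le:lift} give
\[
\E\log f(X)\ge n\eta\log\eta+n\gamma+nL\sum_{r=1}^m\Lambda(\Phi,\mu_r).
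\]
Since $h(\mu_r)+\Lambda(\Phi,\mu_r)=0$ for every $r$, inequality
\eqref{eq:jensen} becomes
\[
n(\gamma+\eta\log\eta)\le n\log(1+m!\,\eta)+m\log Z_{nL}.
\]
Divide by $n$ and let $n\to\infty$. As $P(\Phi)=0$, the result
contradicts \eqref{eq:eta}. This completes the proof of
Theorem~\ref{th:main}.\qed

\section{Gibbs inequalities and finer bounds: proof of
Theorem~\ref{th:gibbs}}\label{se:six}

In this supplementary section we follow the strategy of \cite{BoMo18},
with a span of tensors in place of the Zariski closure. We use Kingman's
subadditive ergodic theorem and two further published results.
\begin{enumerate}
\item[(F)] Let $\Psi$ be a positive submultiplicative potential which is
\emph{quasimultiplicative}: for some $\delta>0$ and some finite set
$\mathcal F$ of words,
$\max_{\kkk\in\mathcal F}\Psi(\iii\kkk\jjj)\ge
\delta\Psi(\iii)\Psi(\jjj)$ for all $\iii,\jjj$. Then $\Psi$ has a
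unique equilibrium state, and this measure satisfies \eqref{eq:gibbs}
\cite[Theorem~5.5]{Fe11}.
\item[(T)] Consider a measurable cocycle, over a probability-preserving
map, generated by finitely many invertible block triangular matrices of
a fixed shape. Almost everywhere, the exponential growth rate of its
norm is the largest of the growth rates of its diagonal blocks
\cite[pp.~129--130]{Ar98}.
\end{enumerate}

Refine the given chain $M_0\subset\cdots\subset M_{n_1}$ of invariant
subspaces of $V_1$ to a maximal chain of periodic subspaces, and for
$i\ge2$ take the given chain in $V_i$. The orbit $Q$ of this $k$-tuple
of chains is finite. The letters permute $Q$, so any element can be
moved to any other by a word, and every element consists of maximal
chains of periodic subspaces. We write the action as $q\mapsto q\iii$.

Fix $\rr=(r_1,\ldots,r_k)$ and let $E_i(q)$ be the $r_i$th successive
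quotient of the $i$th chain of $q$, with the quotient norm. Each word
induces isomorphisms $A^{(i)}_{\iii,q}\colon E_i(q)\to E_i(q\iii)$. The
potential
\[
\Psi_\rr(\iii):=\max_{q\in Q}\prod_{i=1}^k
\big\|A^{(i)}_{\iii,q}\big\|^{\beta_i}
\]
is positive, submultiplicative and bounded above by $\Phi$.

\begin{lemma}\label{le:quasi}
Every $\Psi_\rr$ is quasimultiplicative.
\end{lemma}

\begin{proof}
We claim that for all $q,q'\in Q$ and all nonzero $v^i\in E_i(q)$ and
$f^i\in E_i(q')^*$, some word $\kkk$ with $q\kkk=q'$ satisfies
$f^i(A^{(i)}_{\kkk,q}v^i)\ne0$ for every $i$. By transitivity we may
suppose that $q=q'$. Let $\Gamma$ be the semigroup of operators on
$\prod_iE_i(q)$ induced by the words fixing $q$. If a subspace of
$E_i(q)$ has finite $\Gamma$-orbit then its preimage in $V_i$ is
periodic, because every word can be extended to a word fixing $q$ by one
of finitely many suffixes. By maximality of the chain, such a subspace
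is zero or the whole space. Taking annihilators, the same is true in
$E_i(q)^*$.

Choose $T_1,\ldots,T_p\in\Gamma$ so that the tensors $(T_tv)^\otimes$
span the same space $W$ as all of the tensors $(Tv)^\otimes$ with
$T\in\Gamma$. Each element of $\Gamma$ maps $W$ onto itself, and hence
acts bijectively on
\[
Y:=\Big\{f\in\prod_iE_i(q)^*\colon f^\otimes|_W=0\Big\}
=\bigcap_{t=1}^p\bigcup_{i=1}^k\big\{f\colon f^i(T_t^iv^i)=0\big\}.
\]
The second expression shows that $Y$ is a finite union of linear
subspaces of the form $Y_1\times\cdots\times Y_k$. The maximal ones are
permuted by $\Gamma$, so each of their factors is zero or the whole
space. Since $W\ne0$, each of them has a zero factor. Thus a tuple $f$
of nonzero functionals does not belong to $Y$, which is the claim.

By compactness there are a finite set $\mathcal F$ and $\delta>0$ such
that, whenever all $v^i$ and $f^i$ have norm one, we can take
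$\kkk\in\mathcal F$ and
$\prod_i|f^i(A^{(i)}_{\kkk,q}v^i)|^{\beta_i}\ge\delta$. Given $\iii$ and
$\jjj$, let $q_0$ and $q'$ attain the maxima defining $\Psi_\rr(\iii)$
and $\Psi_\rr(\jjj)$, and put $q:=q_0\iii$. Let $v^i$ be the normalised
image of a most expanded unit vector of $A^{(i)}_{\iii,q_0}$. Let $f^i$
be the inner product with a most expanded unit vector of
$A^{(i)}_{\jjj,q'}$, so that
$\|A^{(i)}_{\jjj,q'}w\|\ge\|A^{(i)}_{\jjj,q'}\|\,|f^i(w)|$ for all $w$.
The corresponding $\kkk$ satisfies
$\Psi_\rr(\iii\kkk\jjj)\ge\delta\Psi_\rr(\iii)\Psi_\rr(\jjj)$.
\end{proof}

Now let $\mu$ be an ergodic equilibrium state of $\Phi$. The map
$(x,q)\mapsto(\sigma x,qx_1)$ preserves the product of $\mu$ with the
uniform measure on $Q$. In orthonormal bases adapted to the chains, each
$A^{(i)}$ is a block triangular cocycle over this map. Fix a
$\mu$-typical $x$ and let $\lambda_i$ be the growth rate of
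$\|A^{(i)}_{x|_n}\|$. By (T), for all $q$ and $i$ the rate $\lambda_i$
is attained on a successive quotient of the $i$th chain of $q$.

Again by (T), $\lambda_1$ is attained on some $M_a/M_{a-1}$. Let $r_1$
index the quotient immediately above $M_{a-1}$ in the first chain. The
spaces $E_1(q)$ with $q\in Q$ span a nonzero invariant subspace of
$M_a/M_{a-1}$, hence all of it, so $\lambda_1$ is attained on one of
them. For that $q$ choose $r_2,\ldots,r_k$ attaining
$\lambda_2,\ldots,\lambda_k$. By Kingman's theorem
$\Lambda(\Psi_\rr,\mu)\ge\sum_i\beta_i\lambda_i=\Lambda(\Phi,\mu)$, and
so
\[
h(\mu)+\Lambda(\Psi_\rr,\mu)\ge P(\Phi)\ge P(\Psi_\rr).
\]
Thus $\mu$ is an equilibrium state of $\Psi_\rr$. Only
$n_1t_2\cdots t_k$ values of $\rr$ can arise in this way, and the
theorem follows from Lemma~\ref{le:quasi} and (F).\qed

\medskip

Since $t_i\le d_i$ and any factor may be placed first,
Theorem~\ref{th:gibbs} contains the bound $D\min_i(n_i/d_i)$ of
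\cite[Theorem~5]{BoMo18}, where $n_i$ is defined in the same way as
$n_1$. Suppose finally that no $V_i$ has a proper nonzero invariant
subspace, and let $U\subseteq V_i$ be a nonzero periodic subspace of
least dimension $\ell_i$. Its images span $V_i$. Sums and intersections
of periodic subspaces are periodic, so each image of $U$ either lies in
a given periodic subspace or meets it trivially. Adding images one at a
time therefore produces a maximal chain of periodic subspaces, of length
$t_i=d_i/\ell_i$. As $n_1=1$, we recover the bound
$(\max_it_i)^{-1}\prod_it_i$ of \cite[Theorem~4]{BoMo18}.

\end{document}
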